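\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\uur}{\underline{\underline{r}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
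\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Continuum Space Limits of IFV Genealogies]{Continuum Space Limits of Interacting Fleming-Viot Genealogies: Classification and Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuum space limits of the genealogies of interacting Fleming-Viot processes on lattices in $\R^d$ and in the continuum hierarchical group, for arbitrary translation invariant migration and arbitrary resampling rates. The genealogies converge, for every convergent sequence of initial states, if and only if the migration converges to a L\'evy process and one explicit Green function converges to its continuum counterpart up to an additive constant. Each limit is the unique solution of a martingale problem, and is dual to L\'evy processes that coalesce either on contact or at a rate given by their collision local time. Greven, Sun and Winter proved convergence for walks on $\Z$ with finite variance. We find that a fixed irreducible model on $\Z^d$ has a limit exactly when $d=1$ and the walk is centered and attracted to a stable law of index $\alpha\in(1,2]$. We also prove their conjecture that the singular martingale problem for the genealogies built from the Brownian web is well-posed.
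\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction and main results}\label{S:intro}

A population that migrates and resamples on a lattice has a random genealogy, which changes in time. On large scales one hopes to replace it by the genealogy of a population in a {\em spatial continuum}. Greven, Sun and Winter~\cite{GSW16} did so for interacting Fleming-Viot (IFV) processes on $\Z$ whose migration has finite variance. Their limit is the genealogy of the continuum-sites stepping stone model (CSSM) with Brownian migration. In this paper we find {\em every} continuum limit of IFV genealogies, the exact condition for convergence to it, and a martingale problem that characterizes it.

\subsection{Background and Overview}
We list the results, relate them to earlier work, and say what is left open.

\step{Summary of results.} The geographic space is $\R^d$ or the continuum hierarchical group, and the same proofs apply to both.
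\begin{itemize}
\item[(1)] For each L\'evy process $Y$ and each $\kappa\in(0,\infty]$ we formulate a martingale problem for genealogies with migration $Y$ and resampling strength $\kappa$. It has a solution if and only if the symmetrized Green function is finite at the origin, and the solution is then unique. See Theorem~\ref{T:mp}.
\item[(2)] The singular martingale problem of~\cite{GSW16} is well-posed, as was conjectured there. See Corollary~\ref{C:GSW}.
\item[(3)] For an arbitrary sequence of lattice models we give necessary and sufficient conditions for convergence, and for tightness, of the genealogy processes. The limits are precisely the processes in (1). No moment, symmetry or irreducibility assumption is made. See Theorems~\ref{T:conv} and~\ref{T:tight}.
\item[(4)] For a fixed random walk these conditions become explicit. See Corollaries~\ref{C:Zd} and~\ref{C:hier}.
\end{itemize}

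\step{History of the problem.} On the level of type frequencies, continuum stepping stone models are classical. With Brownian migration and finite resampling strength one obtains the heat equation with Wright-Fisher noise~\cite{Sh88,MT95}, whose dual coalesces according to local time; see also~\cite{BMS24}. Evans and Fleischmann~\cite{EF96} treated stable migration on the hierarchical group, with delayed and with instantaneous coalescence. General migration with instantaneous coalescence was studied in~\cite{E97,DEFKZ00}, and the Brownian case further in~\cite{AS11,HOV21}.

Evolving genealogies were described as random marked metric measure spaces in~\cite{GPW09,DGP11,GPW13}. The continuum limit in~\cite{GSW16} is built from the Brownian web, so it relies on the order of $\R$ and on the continuity of ancestral lines. That paper shows that the limit solves a martingale problem and conjectures uniqueness. It also conjectures analogous results for L\'evy migration on the hierarchical group, and asks for a treatment covering both spaces.

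The closest later work is by Greven and den Hollander~\cite{GH26a,GH26b}. They work on the hierarchical group, with migration given by one jump rate for each level, and they allow Cannings and block resampling. They construct the continuum genealogies, characterize them by martingale problems, and obtain stable scaling limits. They note that on $\R$ a well-posed martingale problem was still missing, and they leave jump migration on $\R$ open. On the hierarchical group our results overlap with theirs for that class of migration. What is new there is the treatment of arbitrary migration and arbitrary approximating sequences, together with the exact criteria.

Several of our tools have predecessors. Supplementing a martingale problem by a ``separation of types'' condition is an idea from infinite rate symbiotic branching~\cite{BHO16}. Compact containment is obtained by following the masses of families, as in~\cite{GPW13,GSW16}. Lemma~\ref{L:WF} plays the role of the density bounds for coalescing walks of Bramson and Griffeath~\cite{BG80}. Lemma~\ref{L:repl} is an instance of the perturbed test function method, and the study of the mean sausage volume in Lemma~\ref{L:sausage} goes back to Spitzer~\cite{Sp64}.

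\step{Open problems.} We do not treat Cannings or block resampling, spatially inhomogeneous migration, or ancestral paths as marks. For a sequence that is tight but asymptotically periodic, we show that convergence fails for some initial states, but we do not describe the limit points.

\step{Outline of Section~\ref{S:intro}.} Subsections~\ref{ss:mmm} and~\ref{ss:IFV} recall the state space and the lattice models. Subsection~\ref{ss:mp} introduces the continuum processes, and Subsection~\ref{ss:conv} states the limit theorems. Numbered references to~\cite{GSW16} follow its arXiv version.

\subsection{Geographic Spaces and Marked Metric Measure Spaces}\label{ss:mmm}
Throughout, $G$ is either $\R^d$ or the continuum hierarchical group
\[
\Omega_N^\infty:=\{x\in(\Z/N\Z)^\Z: x_j=0\mbox{ for all large }j\},\qquad |x|:=N^{\max\{j:\,x_j\ne0\}} .
\]
We write $B_R(x)$ for closed balls and $B_R:=B_R(0)$. The Haar measure $\ell(\dd x)=\dd x$ is Lebesgue measure on $\R^d$, and is normalized by $\ell(B_1)=1$ on $\Omega_N^\infty$. The test functions $\CT_k$ are the compactly supported functions on $G^k$ that are smooth, respectively locally constant.

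We approximate $G$ by lattices $\Gamma_n$. In $\R^d$ these are $\eps_n\Z^d$ with $\eps_n\to0$. In $\Omega_N^\infty$ they are $\{x:x_j=0\mbox{ for }j\le -m_n\}$ with $m_n\to\infty$. Let $\pi_n:G\to\Gamma_n$ round down, respectively erase the coordinates $j\le-m_n$. Let $v_n:=\ell(\pi_n^{-1}\{0\})$, and let $\ell_n$ give mass $v_n$ to each site of $\Gamma_n$. The dual group $\wh G$ carries the Plancherel measure $\dd\chi$. We identify the dual $\wh\Gamma_n$ with a subset of $\wh G$, namely $[-\pi/\eps_n,\pi/\eps_n)^d$, respectively the characters that are trivial on $\pi_n^{-1}\{0\}$.

Let $\U^G$ be the space of equivalence classes $\CX=\overline{(X,r,\mu)}$, where $(X,r)$ is a complete separable ultrametric space and $\mu$ is a measure on $X\times G$ that is finite on each $X\times B_R$. With the marked Gromov-weak$^\#$ topology it is Polish~\cite[Sec.~1.2]{GSW16}. For $\mm\in\{\ell,\ell_n\}$, let $\U_\mm$ be the closed subspace on which $\mu(X\times\cdot)=\mm$. There we write $\mu(\dd\zeta\,\dd x)=\mu_x(\dd\zeta)\mm(\dd x)$, so that $\mu_x$ is the law of an individual sampled at $x$.

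For a bounded function $\phi$ of a distance matrix $\uur=(r_{ij})_{1\le i<j\le k}$ and for $\ux\in G^k$, put
\[
m^\phi_\CX(\ux):=\int\phi\big((r(\zeta_i,\zeta_j))_{i<j}\big)\prod_{i=1}^k\mu_{x_i}(\dd\zeta_i).
\]
With $H_{ij}:=\{\ux:x_i=x_j\}\cong G^{k-1}$, define
\[
\Phi^{g,\phi}(\CX):=\int_{G^k}g\,m^\phi_\CX\,\dd\mm^{k},\qquad
\Phi^{g,\phi}_{ij}(\CX):=\int_{H_{ij}}g\,m^\phi_\CX\,\dd\mm^{k-1}.
\]
The {\em monomial} $\Phi^{g,\phi}$ is continuous on $\U^G$ if $g\in C_c$ and $\phi\in C_b$. The constants and the monomials with $g\in\CT_k$, $\phi\in C^1_b$ span an algebra $\Pi$. It separates points, and hence determines laws on $\U_\mm$.

Let $\theta_{ij}\phi$ be $\phi$ evaluated after the $j$-th individual has been replaced by the $i$-th, and put
\[
\nabla_{ij}\phi:=\theta_{ij}\phi-\phi,\qquad D\phi:=2\sum_{i<j}\partial\phi/\partial r_{ij}.
\]
For $\phi\in C_b^1$ we have, on distance matrices,
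\begin{equation}\label{nabla}
|\nabla_{ij}\phi|\le C_\phi\,(r_{ij}\wedge1),\qquad \theta_{ij}\nabla_{ij}\phi=0 .
\end{equation}

\subsection{Interacting Fleming-Viot (IFV) Genealogy Processes}\label{ss:IFV}
The $n$-th model is specified by a continuous time random walk $Y^n$ on $\Gamma_n$, with any finite jump rate and any step distribution, and by a resampling rate $\gamma_n\in(0,\infty)$. All rescaling is absorbed into these data. Put $\kappa_n:=\gamma_nv_n$, and let $A_n$ be the generator of $k$ independent copies of $Y^n$. On $\U_{\ell_n}$ consider
\begin{equation}\label{Ln}
L_n\Phi^{g,\phi}:=\Phi^{A_ng,\phi}+\Phi^{g,D\phi}+\kappa_n\sum_{i<j}\Phi_{ij}^{g,\nabla_{ij}\phi}.
\end{equation}
The three terms describe migration, aging and resampling.

All dual processes below are built by one rule. Take {\em lineages} $\xi^i_s=x_i-Y^i_s$, $1\le i\le k$, where the $Y^i$ are independent copies of the migration, and take {\em pair times} $T_{ij}\in[0,\infty]$, $i<j$. Initially all labels are active. Go through the pairs in increasing order of $T_{ij}$, breaking ties lexicographically. If $i$ and $j$ are both active at $T_{ij}$, they {\em merge}: $j$ becomes inactive and is attached to $i$, along with all labels attached to $j$. Let $\iota_s(i)$ be the active label that carries $i$ at time $s$, let $\tau_{ij}:=\inf\{s:\iota_s(i)=\iota_s(j)\}$, and put
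\[
\phi_s(\uur):=\phi\big((2(s\wedge\tau_{ij})+r_{\iota_s(i)\iota_s(j)})_{i<j}\big),\qquad r_{aa}:=0 .
\]
This function involves only the active labels. Between mergers $\phi_{s+u}=\phi_s(\cdot+2u)$, and a merger of $a<b$ applies $\theta_{ab}$ to it.

On the lattice we take $T_{ij}:=\inf\{s:\gamma_n\int_0^s1_{\{\xi^i_u=\xi^j_u\}}\dd u>e_{ij}\}$, with independent standard exponential variables $e_{ij}$. This is the usual spatial coalescent.

\begin{theorem}[{\cite[Theorems 1.12 and 1.17]{GSW16}}]\label{T:IFV}
For each $\CX_0^n\in\U_{\ell_n}$ the martingale problem for $L_n$ on $\Pi$ is well-posed. Its solution $\CX^n$ is a Markov process with continuous paths, and for bounded measurable $\phi$ and $\ux\in\Gamma_n^k$,
\begin{equation}\label{dualn}
\E\big[m^\phi_{\CX^n_t}(\ux)\big]=\E\big[m^{\phi_t}_{\CX^n_0}(\uxi_t)\big].
\end{equation}
\end{theorem}

In our normalization $\gamma_n$ is the merging rate of two lineages at one site, and lineages follow the reversed walk. The statement in~\cite{GSW16} has jump rate one and mass one per site; the version above follows by rescaling time, distances and mass.

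\subsection{Martingale Problem for CSSM Genealogy Processes}\label{ss:mp}
Let $Y$ be a L\'evy process on $G$ with $\E\chi(Y_t)=e^{-t\psi(\chi)}$, and let $A$ be the generator of $k$ independent copies. The difference $Z$ of two independent copies has exponent $\Psi:=2\,\mathrm{Re}\,\psi$. Put
\[
U(\lambda):=\int_{\wh G}\frac{\dd\chi}{\lambda+\Psi(\chi)}\in(0,\infty],\qquad\lambda>0.
\]
If $U(1)<\infty$, the $\lambda$-potential measure of $Z$ has a bounded continuous density $u^\lambda$, and $u^\lambda(0)=U(\lambda)$. On $\R^d$ this forces $d=1$, because $\Psi(\chi)\le C(1+|\chi|^2)$.

We call $\CX\in\U_\ell$ {\em separated} if $\mu_x$ is a point mass for a.e.\ $x$.

\begin{defi}[The $(Y,\kappa)$-martingale problem]\label{D:mp}
Let $\CX$ be a process with continuous paths in $\U_\ell$. For $\kappa\in(0,\infty)$, it solves the $(Y,\kappa)$-martingale problem if
\begin{equation}\label{mp}
\Phi^{g,\phi}(\CX_t)-\int_0^t\Big(\Phi^{Ag,\phi}+\Phi^{g,D\phi}+\kappa\sum_{i<j}\Phi^{g,\nabla_{ij}\phi}_{ij}\Big)(\CX_s)\,\dd s
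\end{equation}
is a martingale for all $k$, $g\in\CT_k$ and $\phi\in C_b^1$. For $\kappa=\infty$ we require two things:
\begin{itemize}
\item[(a)] \eqref{mp}, without the last sum, is a martingale whenever the support of $g$ meets no $H_{ij}$;
\item[(b)] almost surely, $\CX_t$ is separated for a.e.\ $t$.
\end{itemize}
\end{defi}

Suppose $U(1)<\infty$. Then $\xi^i-\xi^j$ has a continuous local time $L^{ij}$ at $0$, which grows only when $\xi^i=\xi^j$. It is the limit in probability of $\int_0^s\sigma(\xi^i_u-\xi^j_u)\dd u$ as the continuous probability density $\sigma$ shrinks to $\delta_0$~\cite[Sec.~3.6]{MR06}. The {\em $(Y,\kappa)$-coalescent} is given by the pair times
\[
T_{ij}:=\inf\{s:\kappa L^{ij}_s>e_{ij}\}\quad(\kappa<\infty),\qquad
T_{ij}:=\inf\{s\ge0:\xi^i_s=\xi^j_s\}\quad(\kappa=\infty).
\]

\begin{theorem}[Well-posedness and duality]\label{T:mp}
Let $\kappa\in(0,\infty]$ and $\CX_0\in\U_\ell$. The $(Y,\kappa)$-martingale problem has a solution starting from $\CX_0$ if and only if $U(1)<\infty$. In that case the solution $\CX^{Y,\kappa}$ is unique in law, it is a Markov process, and its law depends continuously on $\CX_0$. It is dual to the $(Y,\kappa)$-coalescent:
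\begin{equation}\label{dual}
\E\big[\Phi^{g,\phi}(\CX^{Y,\kappa}_t)\big]=\int_{G^k}g(\ux)\,\E\big[m^{\phi_t}_{\CX_0}(\uxi_t)\big]\,\dd\ux ,\qquad g\in\CT_k,\ \phi\in C_b.
\end{equation}
\end{theorem}

We next recall the martingale problem of~\cite[Sec.~1.6]{GSW16} on $G=\R$. A solution has continuous paths in $\U_\ell$ and is {\em regular} at all times $t>0$. Regularity includes that, for all small $l$, the balls of radius $l$ occupy the intervals of a locally finite partition of $\R$. The operator is
\[
L^{\rm CS}\Phi^{g,\phi}=\Phi^{\Delta g/2,\phi}+\Phi^{g,D\phi}+L^{\rm CS}_{\rm r}\Phi^{g,\phi},\qquad g\in C^2_c,\ \phi\in C^1_b .
\]
The singular part $L^{\rm CS}_{\rm r}$ integrates $g$ over the diagonals $H_{ij}$, with $x_i=x_j$ running through the dense set of interval endpoints. By~\cite[Theorem~1.40]{GSW16}, the process $\CX^{\rm CS}$ built from the Brownian web is a solution.

\begin{corollary}[The conjecture of Greven, Sun and Winter]\label{C:GSW}
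For every initial state in $\U_\ell$, the martingale problem for $L^{\rm CS}$ is well-posed. Its solution is $\CX^{\rm CS}=\CX^{Y,\infty}$, with $Y$ standard Brownian motion.
\end{corollary}

\begin{remark}
Our proof does not see the constant in front of $L^{\rm CS}_{\rm r}$. For the existence statement, the sum over ordered pairs of labels in the arXiv version of~\cite{GSW16} should be read as a sum over unordered pairs. Indeed, for two labels and two families at distance $r$ with one Brownian interface at $y$, It\^o's formula gives the term $2g(y,y)(\phi(0)-\phi(r))$. Ordered pairs would give twice this.
\end{remark}

\subsection{Convergence of IFV Genealogies}\label{ss:conv}
Define $\psi_n$, $\Psi_n$ and $Z^n$ from $Y^n$ as above. For $z\in\Gamma_n$ put
\[
u_n^\lambda(z):=\frac1{v_n}\int_0^\infty e^{-\lambda t}\,\P(Z^n_t=z)\,\dd t=\int_{\wh\Gamma_n}\frac{\chi(z)\,\dd\chi}{\lambda+\Psi_n(\chi)} .
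\]
This function is symmetric, is maximal at $0$, and has $\ell_n$-integral $1/\lambda$. The quantity that governs the limit is
\[
c_n(\lambda):=U_n(\lambda)+\frac1{\kappa_n},\qquad\mbox{where } U_n(\lambda):=u_n^\lambda(0).
\]
We write $Y^n\Rightarrow Y$ for weak convergence in the Skorohod space. Initial states $\CX^n_0\in\U_{\ell_n}$ are deterministic, and their convergence is understood in $\U^G$.

\begin{theorem}[Classification of continuum limits]\label{T:conv}
For any sequence $(\Gamma_n,Y^n,\gamma_n)$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] For every convergent sequence of initial states, $\CX^n$ converges weakly in $C([0,\infty),\U^G)$.
\item[\rm(ii)] There are a L\'evy process $Y$ with $U(1)<\infty$ and $\kappa\in(0,\infty]$ such that
\begin{equation}\label{cond}
Y^n\Rightarrow Y\qquad\mbox{and}\qquad c_n(\lambda)\to U(\lambda)+\frac1\kappa\quad\mbox{for all }\lambda>0 .
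\end{equation}
\end{itemize}
In this case the limit is $\CX^{Y,\kappa}$, started from $\lim_n\CX^n_0$. Every pair $(Y,\kappa)$ with $U(1)<\infty$ occurs, and different pairs give different Markov processes.
\end{theorem}

\begin{theorem}[Tightness]\label{T:tight}
The processes $\CX^n$ are tight in $C([0,\infty),\U^G)$ for every convergent sequence of initial states if and only if $(Y^n)$ is tight in the Skorohod space and $\sup_nc_n(1)<\infty$.
\end{theorem}

Only the sum $U_n+1/\kappa_n$ matters. So $\kappa$ need not equal $\lim\kappa_n$: an excess of $U_n$ over $U$ delays coalescence just as slow resampling does.

\begin{corollary}[A fixed walk on $\Z^d$]\label{C:Zd}
Let $S$ be a rate one random walk whose steps generate $\Z^d$. Take the IFV genealogy process with migration $S$ and resampling rate $\gamma^{(n)}$. Speed up time by $n$, and divide genealogical distances by $n$, space by $b_n\to\infty$, and mass by $b_n^d$. Then {\rm(i)} holds if and only if all of the following hold:
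\begin{itemize}
\item $d=1$;
\item $S_n/b_n$ converges to a nondegenerate strictly stable law of index $\alpha\in(1,2]$;
\item $n\gamma^{(n)}/b_n\to\kappa\in(0,\infty]$.
\end{itemize}
The limit is $\CX^{Y,\kappa}$, with $Y$ the corresponding stable process. If $\gamma^{(n)}\equiv\gamma$, suitable $b_n$ exist if and only if $d=1$ and the steps are centered and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then $\kappa=\infty$.
\end{corollary}

\begin{remark}
The case of finite variance and constant $\gamma$ is~\cite[Theorem~1.31]{GSW16}. Irreducibility is tacitly needed there. For steps $\pm2$, even and odd sites never interact; accordingly $U_n\to2U$, and \eqref{cond} fails.
\end{remark}

\begin{corollary}[A fixed hierarchical walk]\label{C:hier}
On $\bigoplus_{j\ge1}\Z/N\Z$, let a walk resample its first $j$ coordinates uniformly at rate $a_j$, where $q^ja_j\to1$ for some $q>1$. Let the resampling rate be $\gamma^{(n)}$. Shift coordinates down by $n$, speed up time by $q^n$, and divide distances by $q^n$ and mass by $N^n$. Then {\rm(i)} holds if and only if $q>N$ and $\gamma^{(n)}(q/N)^n\to\kappa\in(0,\infty]$. The limit is $\CX^{Y,\kappa}$, where $Y$ makes a uniform jump in $B_{N^j}$ at rate $q^{-j}$, $j\in\Z$.
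\end{corollary}

\subsection{Outline}
Section~\ref{S:dual} proves that every solution of the martingale problem satisfies the duality, which gives uniqueness. Section~\ref{S:tight} proves tightness. Section~\ref{S:conv} identifies the limit points, which gives convergence and existence. Section~\ref{S:nec} shows that our conditions are necessary, and Section~\ref{S:cor} treats fixed walks. The appendices contain the facts on L\'evy processes and on the state space that we use.

\section{Proof of Duality and Uniqueness}\label{S:dual}

The difficulty noted in~\cite{GSW16} is that the generators of the process and of its dual are both singular on the diagonals. We therefore smooth the moments in space and compare them with a coalescent that acts at distance $\eps$. The error made at a merger is controlled by the continuity in measure of $x\mapsto\mu_x$.

\begin{proposition}[Every solution is dual to the coalescent]\label{P:dual}
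Let $\CX$ solve the $(Y,\kappa)$-martingale problem, with any initial law. Then $U(1)<\infty$, and \eqref{dual} holds for $\CX$, with $\CX_0$ independent of the coalescent.
\end{proposition}

\begin{proof}
Fix $t>0$, a compact $K\subset G$, a function $g\in\CT_k$ supported in $K^k$, and $\phi\in C^2_b$. Such $\phi$ suffice, since both sides of \eqref{dual} are finite signed measures in $\phi$. Constants $C$ do not depend on $\eps\in(0,1]$.

\step{Step 1 (Smoothing).} Choose a symmetric probability density $\rho_\eps\in\CT_1$ supported in $B_\eps$, with $\rho_\eps\le C/\ell(B_\eps)$. Put $\sigma_\eps:=\rho_\eps*\rho_\eps$, $\rho_{\ux}(\uy):=\prod_i\rho_\eps(y_i-x_i)$, and
\[
F^\varphi_s(\ux):=\E\big[\Phi^{\rho_{\ux},\varphi}(\CX_s)\big].
\]
This function is continuous in $s$. In $\ux$ it is the convolution of a bounded function with a test function. Let $\wh A$ be the generator of the lineages. As $A$ commutes with translations, the martingale problem gives, for $\kappa<\infty$,
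\begin{equation}\label{Feq}
F_s^\varphi-F_0^\varphi=\int_0^s\Big(\wh AF_u^\varphi+F_u^{D\varphi}+\kappa\sum_{a<b}\E\big[\Phi_{ab}^{\rho_{\ux},\nabla_{ab}\varphi}(\CX_u)\big]\Big)\dd u .
\end{equation}
For $\kappa=\infty$, \eqref{Feq} holds without the last sum at every $\ux$ with $|x_a-x_b|>2\eps$ for all $a<b$.

Define the {\em $\eps$-coalescent}, on the same lineages and exponential variables, by
\[
T^\eps_{ab}:=\begin{cases}\inf\{s:\kappa\int_0^s\sigma_\eps(\xi^a_u-\xi^b_u)\dd u>e_{ab}\},&\kappa<\infty,\\[2pt]
\inf\{s\ge0:|\xi^a_s-\xi^b_s|\le2\eps\},&\kappa=\infty.\end{cases}
\]
Let $\phi^\eps_s$ be the associated test function, and put $V_s:=F^{\phi^\eps_s}_{t-s}(\uxi_s)$. Between mergers, apply Dynkin's formula to $V$, using \eqref{Feq} for the active coordinates only. (For $\kappa=\infty$, first mollify $F$ in time; this is harmless since $F$ is continuous.) The migration and aging terms cancel. Hence $\E V_t-F_t^\phi(\ux)$ is the expectation of the following contributions, where $a<b$ are active and $\varphi$ is the current value of $\nabla_{ab}\phi^\eps$.
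\begin{itemize}
\item For $\kappa=\infty$, a merger of $a$ and $b$ at time $s\in[0,t]$ contributes $F^\varphi_{t-s}(\uxi_s)$.
\item For $\kappa<\infty$, the pair contributes the time integral of
\begin{equation}\label{rate}
\kappa\Big(\sigma_\eps(x_a-x_b)F^\varphi_{t-s}(\ux)-\E\big[\Phi_{ab}^{\rho_{\ux},\varphi}(\CX_{t-s})\big]\Big)\qquad\mbox{at }\ux=\uxi_s .
\end{equation}
\end{itemize}
The $C^1_b$-norms of all these $\varphi$ are bounded by a constant.

\step{Step 2 (The error at a merger).} Let $W_\CX(y,y')$ be the Wasserstein distance between $\mu_y$ and $\mu_{y'}$ for the metric $r\wedge1$. Moving one argument of $m^\varphi_\CX$ from $y$ to $y'$ changes its value by at most $CW_\CX(y,y')$. Put
\[
\Delta_\eps(s,x):=\ell(B_\eps)^{-2}\iint_{B_{3\eps}(x)^2}\E\big[W_{\CX_s}(y,y')\big]\,\dd y\,\dd y' .
\]
If $\kappa=\infty$, redefine $\Delta_\eps(s,\cdot):=1$ on the null set of times at which $\CX_s$ is not a.s.\ separated. Since $\ell(B_{6\eps})\le C\ell(B_\eps)$, we have $\Delta_\eps\le C$. By Lemma~\ref{L:lusin} and bounded convergence, for each compact $K'$,
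\begin{equation}\label{Delta}
\int_{K'}\Delta_\eps(s,x)\,\dd x\to0\qquad\mbox{as }\eps\to0,\mbox{ for a.e.\ }s .
\end{equation}

Let $\kappa=\infty$. On separated states, \eqref{nabla} gives $|m^\varphi_\CX(\uy)|\le CW_\CX(y_a,y_b)$. At a merger $|\xi^a_s-\xi^b_s|\le2\eps$, so the contribution is at most $C\Delta_\eps(t-s,\xi^a_s)$ in absolute value.

Let $\kappa<\infty$. The bracket in \eqref{rate} equals
\[
\E\iint\rho_\eps(y-x_a)\rho_\eps(y-x_b)\rho_{\ux}(\uy)\big(m^\varphi_{\CX_{t-s}}(\uy)-m^\varphi_{\CX_{t-s}}(\uy|_{y_a=y_b=y})\big)\,\dd y\,\dd\uy .
\]
The difference is at most $C(W(y,y_a)+W(y,y_b))$. So \eqref{rate} is bounded by $C\ell(B_\eps)^{-1}1_{\{|x_a-x_b|\le2\eps\}}\Delta_\eps(t-s,x_a)$.

In both cases we have shown that
\begin{equation}\label{err}
\big|\E V_t-F^\phi_t(\ux)\big|\le C\sum_{a<b}\E\int_{[0,t]}\Delta_\eps(t-s,\xi^a_s)\,N_{ab}(\dd s),
\end{equation}
where $N_{ab}:=\delta_{T^\eps_{ab}}$ for $\kappa=\infty$, and $N_{ab}(\dd s):=\ell(B_\eps)^{-1}1_{\{|\xi^a_s-\xi^b_s|\le2\eps\}}\dd s$ for $\kappa<\infty$.

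\step{Step 3 (The error vanishes).} The measure $N_{ab}$ depends on $\ux$ only through $z=x_a-x_b$; denote it by $N^z$. In both cases $\int_{K-K}N^z[0,t]\,\dd z\le C$ surely. Integrate \eqref{err} over $K^k$, first in $x_a$ with $z$ fixed. For each $R$, the result is at most
\[
C\,\P\Big(\sup_{s\le t}|Y_s|>R\Big)+C\int_{[0,t]}\int_{K+B_R}\Delta_\eps(t-s,x)\,\dd x\;\nu_\eps(\dd s),\qquad \nu_\eps:=\int_G\E[N^z]\,\dd z ,
\]
where the first constant does not depend on $R$.

For $\kappa<\infty$ we have $\nu_\eps(\dd s)\le C\,\dd s$. For $\kappa=\infty$, $\nu_\eps[0,s]$ is the mean sausage volume $\Sigma_{2\eps}(s)$ of Lemma~\ref{L:sausage}. By that lemma, $\nu_\eps$ has on $(\delta,t]$ a density bounded by $\Sigma_2(\delta)/\delta$, and $\lim_{\delta\to0}\limsup_{\eps\to0}\nu_\eps[0,\delta]=0$. So in both cases the second term tends to $0$, by \eqref{Delta}. Now let $R\to\infty$. Since $\int gF^\phi_t\,\dd\ux\to\E\Phi^{g,\phi}(\CX_t)$, we obtain
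\begin{equation}\label{epsdual}
\E\big[\Phi^{g,\phi}(\CX_t)\big]=\lim_{\eps\to0}\int g(\ux)\,\E\big[F_0^{\phi_t^\eps}(\uxi_t)\big]\dd\ux .
\end{equation}

\step{Step 4 (Finiteness of $U$).} Suppose that $U(1)=\infty$. Take $k=2$, $g=f\otimes f$ with $0\le f\not\equiv0$, and $\phi\ge0$ with $\phi(0)>0$ that vanishes on $[2t,\infty)$. Then $\phi^\eps_t=0$ unless the two lineages come within distance $2\eps$ by time $t$. The integral in \eqref{epsdual} is therefore at most $C\Sigma_{2\eps}(t)$, which tends to $0$ by Lemma~\ref{L:sausage}. But $\Phi^{g,\phi}>0$ everywhere on $\U_\ell$, because a nonzero measure on a separable space charges arbitrarily small balls. This is a contradiction.

\step{Step 5 (Removing the smoothing).} We have $T^\eps_{ij}\to T_{ij}$ in probability in $[0,\infty]$. For $\kappa<\infty$ this follows from the convergence to local time, since $\P(\kappa L^{ij}_s=e_{ij})=0$ for each $s$. For $\kappa=\infty$ it follows from quasi-left-continuity. In both cases $\xi^i=\xi^j$ at time $T_{ij}$ if this time is finite, by right-continuity.

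For a.e.\ $\ux$, the finite $T_{ij}$ are a.s.\ distinct and different from $t$. To see this, let $b\notin\{i,j\}$ and fix everything except $x_b$. Then $T_{ij}$ is fixed, and $\xi^a=\xi^b$ at that time for only one value of $x_b$. The same argument applies to the time $t$.

Thus, with probability tending to one, the two coalescents perform the same mergers in the same order up to time $t$. Hence $\|\phi^\eps_t-\phi_t\|_\infty\to0$ in probability. Finally,
\[
\big|F_0^{\varphi}(\ux)-\E\, m^{\varphi}_{\CX_0}(\ux)\big|\le C\sum_i\int\rho_\eps(y)\,\E\big[W_{\CX_0}(x_i,x_i+y)\big]\dd y
\]
for each possible value $\varphi$ of $\phi_t$. The right side tends to $0$ locally in measure, and $\xi^i_t$ has a density when $\ux$ does. So \eqref{epsdual} gives \eqref{dual}.
\end{proof}

\begin{proof}[Proof of uniqueness and of the Markov property in Theorem~\ref{T:mp}]
Condition a solution on an event of positive probability observed up to time $s$, and shift time by $s$. The result is again a solution. By Proposition~\ref{P:dual}, the conditional expectation of $\Phi^{g,\phi}(\CX_{s+t})$ given the past up to $s$ is therefore the right side of \eqref{dual}, with $\CX_s$ in place of $\CX_0$. As $\Pi$ determines laws, $\CX$ is Markov and its finite-dimensional distributions are determined.
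\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:GSW}]
If the support of $g$ meets no diagonal, then $L^{\rm CS}_{\rm r}\Phi^{g,\phi}=0$. In a regular state, for each small rational $l$ and a.e.\ $x$, the measure $\mu_x$ is carried by one ball of radius $l$. So regular states are separated. Every solution for $L^{\rm CS}$ thus solves the $(Y,\infty)$-martingale problem, for which we have just proved uniqueness. Existence is~\cite[Theorem~1.40]{GSW16}.
\end{proof}

\section{Proof of Tightness}\label{S:tight}

\begin{proposition}\label{P:tight}
Suppose that $Y^n\Rightarrow Y$, that $c:=\sup_nc_n(1)<\infty$, and that $\CX^n_0$ converges. Then $(\CX^n)$ is tight in $C([0,\infty),\U^G)$.
\end{proposition}

Passing to subsequences, this gives the ``if'' part of Theorem~\ref{T:tight}. We assume the hypotheses of the proposition in Subsections~\ref{ss:fam} and~\ref{ss:tightproof}.

\subsection{Two Lineages}
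For $k=2$ write $T:=T_{12}$, and write $\P_z$ when $x_1-x_2=z$. Let $\|f\|$ be the norm in $L^1(\ell_n^k)$, and $\|f\|_{ij}$ the norm in $L^1(H_{ij},\ell_n^{k-1})$.

\begin{lemma}[Coalescence time and cost of resampling]\label{L:two}
For any lattice model,
\begin{equation}\label{laplace}
\E_z\big[e^{-\lambda T}\big]=u^\lambda_n(z)/c_n(\lambda).
\end{equation}
For every initial state, every $f$ and every $\phi\in C^1_b$,
\begin{equation}\label{cost}
\kappa_n\int_0^t\E\big|\Phi_{ij}^{f,\nabla_{ij}\phi}(\CX^n_s)\big|\dd s\le C_\phi\,\omega_n(t)\|f\|_{ij},\qquad\omega_n(t):=\frac{e(1+2t)\,t}{c_n(1/t)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(z):=\E_z e^{-\lambda T}$, and let $A^Z$ be the generator of $Z^n$. Then $(\lambda-A^Z)h=\gamma_n(1-h(0))1_{\{0\}}$, so $h=\kappa_n(1-h(0))u^\lambda_n$. Evaluating at $0$ gives $\kappa_n(1-h(0))=1/c_n(\lambda)$, which proves \eqref{laplace}. It also gives $\kappa_n\int_0^\infty e^{-\lambda s}\P_0(T>s)\dd s=1/(\lambda c_n(\lambda))$. Taking $\lambda=1/t$,
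\[
\kappa_n\int_0^t\P_0(T>s)\,\dd s\le et/c_n(1/t).
\]
By \eqref{dualn}, the mean of $r\wedge1$ for two individuals sampled at one site at time $s$ is at most
\[
\P_0(T>s)+2\E_0[T;T\le s]\le\P_0(T>s)+2\int_0^s\P_0(T>u)\dd u .
\]
Integrate over $s\le t$ and use \eqref{nabla}.
\end{proof}

If $Y^n\Rightarrow Y$, Lemma~\ref{L:levy}(b) shows that
\begin{equation}\label{omega}
\sup_n\omega_n(t)<\infty\quad\mbox{for each }t,\qquad\lim_{t\to0}\limsup_{n\to\infty}\omega_n(t)=0 .
\end{equation}

\subsection{Sizes of Families}\label{ss:fam}
Write $\langle f,f'\rangle:=\int ff'\dd\ell_n$ and $P_tf(x):=\E f(x+Y^n_t)$. Consider the interacting Wright-Fisher diffusions
\[
\dd p_t(x)=\wh A_np_t(x)\,\dd t+\sqrt{\gamma_np_t(x)(1-p_t(x))}\,\dd b_t(x),\qquad x\in\Gamma_n ,
\]
where $\wh A_n$ generates $-Y^n$ and the $b(x)$ are independent Brownian motions. By Shiga's duality~\cite{Sh80},
\begin{equation}\label{shiga}
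\E\prod_{i=1}^kp_t(x_i)=\E\prod_{a\ \mathrm{active\ at\ }t}p_0(\xi^a_t).
\end{equation}

\begin{lemma}[Small families die out or grow]\label{L:WF}
Let $M_t:=\langle p_t,1\rangle$. If $M_0\le\sqrt\beta\le1/(2c)$, then $\E[M_t\wedge\beta]\le(1+4c/t)\sqrt\beta\,M_0$.
\end{lemma}

\begin{proof}
The process $M$ is a continuous square integrable martingale with $\dd[M]_t=\kappa_n\langle p_t,1-p_t\rangle\dd t$. Put
\[
Q_t:=\iint u^1_n(x-y)p_t(x)p_t(y)\,\ell_n(\dd x)\ell_n(\dd y)\le cM_t^2 .
\]
We have $A^Zu_n^1=u^1_n-v_n^{-1}1_{\{0\}}$ and $\langle p,p\rangle=M-\langle p,1-p\rangle$. So It\^o's formula gives, up to a local martingale,
\[
\dd Q=\big(Q-\langle p,p\rangle+\kappa_nU_n(1)\langle p,1-p\rangle\big)\dd t=(Q-M)\,\dd t+c_n(1)\,\dd[M].
\]
Let $\tau$ be the time at which $M$ hits $\sqrt\beta$. Up to time $\tau$ we have $Q\le M/2$. Also $Q_0\le c\sqrt\beta M_0$ and $\E[M]_{t\wedge\tau}\le\E M^2_{t\wedge\tau}\le\sqrt\beta M_0$. Since $Q_{t\wedge\tau}\ge0$, it follows that
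\[
\E\int_0^{t\wedge\tau}M_s\,\dd s\le4c\sqrt\beta\,M_0 .
\]
The function $s\mapsto\E[M_s;\tau>s]=M_0-\sqrt\beta\,\P(\tau\le s)$ is nonincreasing and nonnegative. Hence $\E[M_t;\tau>t]\le4c\sqrt\beta M_0/t$ and $\P(\tau\le t)\le M_0/\sqrt\beta$. Now use $\E[M_t\wedge\beta]\le\E[M_t;\tau>t]+\beta\,\P(\tau\le t)$.
\end{proof}

Fix a compact $K\subset G$, and let $\mathbf e$ be an independent standard exponential time. Define the weight $w(x)=w_n(x):=\P(x+Y^n_{\mathbf e}\in B_{R_0})$, with $R_0$ so large that $w_n\ge1/2$ on $K$ for all $n$. Then
\begin{equation}\label{w}
w\le1,\quad P_tw\le e^tw,\quad\sup_n\langle w_n,1\rangle<\infty,\quad\lim_{R\to\infty}\sup_n\int_{|x|>R}w_n\,\dd\ell_n=0 .
\end{equation}
For $\CX\in\U_{\ell_n}$ and $B\subset X$, put $\mu_w(B):=\int w(x)\mu_x(B)\ell_n(\dd x)$. The open balls of radius $\delta>0$ partition $X$. Summing over them, define
\[
S_\delta(\CX):=\sum_B\mu_w(B)\wedge\beta,\qquad\mbox{and let}\qquad J_R(\CX):=\Phi^{w\otimes w,1_{\{r>R\}}}(\CX).
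\]
By subadditivity, $S_\delta$ is nonincreasing in $\delta$.

\begin{lemma}[Two supermartingales]\label{L:super}
For all initial states and all $\delta,R,t>0$,
\begin{equation}\label{super}
\E S_{\delta+2t}(\CX^n_t)\le e^tS_\delta(\CX^n_0),\qquad\E J_{R+2t}(\CX^n_t)\le e^{2t}J_R(\CX^n_0).
\end{equation}
Moreover $\E S_{2t}(\CX^n_t)\to0$ as $\beta\to0$, uniformly in $n$ and in the initial state.
\end{lemma}

\begin{proof}
The finite measure $\sum_B\mu_w(B)\delta_{\mu_w(B)}$ lives on the compact interval $[0,\langle w,1\rangle]$. Its integral of the continuous function $1\wedge(\beta/y)$ is $S_\delta$. Its moment of order $k-1$ is
\[
\sum_B\mu_w(B)^k=\Phi^{w^{\otimes k},\,1_{\{\max r_{ij}<\delta\}}}.
\]
So $\E S_\delta$ is determined by the expectations of these sums, and is continuous under their convergence.

Individuals at time $t$ lie in one open ball of radius $\delta+2t$ exactly when their ancestors at time $0$ lie in one open ball $B$ of radius $\delta$. Let $p^B$ start from $p_0^B(x)=\mu_x(B)$. By \eqref{dualn} and \eqref{shiga}, the expected $k$-th power sum at time $t$ and radius $\delta+2t$ equals $\sum_B\E\langle p^B_t,w\rangle^k$. Therefore, by Jensen's inequality and \eqref{w},
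\[
\E S_{\delta+2t}(\CX^n_t)=\sum_B\E\big[\langle p_t^B,w\rangle\wedge\beta\big]\le\sum_B\langle p_0^B,P_tw\rangle\wedge\beta\le e^tS_\delta(\CX^n_0).
\]
Next, a distance above $R+2t$ requires unmerged lineages whose ancestors are at distance above $R$. So $\E J_{R+2t}(\CX^n_t)\le\Phi^{P_tw\otimes P_tw,1_{\{r>R\}}}(\CX^n_0)$, which gives the second inequality.

Finally, individuals at time $t$ lie in one open ball of radius $2t$ exactly when all their lineages merge before time $t$. For $y\in\Gamma_n$ and an integer $l$, let $p^{y,l}$ start from $l^{-1}1_{\{y\}}$. With $k'$ the number of labels active at time $t$, \eqref{shiga} gives
\[
\sum_yl\,\E\langle p^{y,l}_t,w\rangle^k=\int w^{\otimes k}(\ux)\,\E\big[l^{1-k'};\mbox{ active lineages at one site}\big]\ell_n^k(\dd\ux).
\]
As $l\to\infty$ this tends to $\int w^{\otimes k}\,\P(k'=1)\,\dd\ell_n^k$, which is the expected $k$-th power sum at radius $2t$. Use Lemma~\ref{L:WF} for $|y|\le R$, and the mean for $|y|>R$. For small $\beta$ we get
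\begin{align*}
\E S_{2t}(\CX^n_t)&=\lim_{l\to\infty}\sum_yl\,\E\big[\langle p_t^{y,l},w\rangle\wedge\beta\big]\\
&\le\ell_n(B_R)(1+4c/t)\sqrt\beta+e^t\int_{|y|>R}w\,\dd\ell_n .
\end{align*}
Let $\beta\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:tight}}\label{ss:tightproof}
We work in the closed set $\U_\ell\cup\bigcup_n\U_{\ell_n}$, on which the elements of $\Pi$ are bounded. The paths are continuous, so it suffices to prove tightness in the Skorohod space. By~\cite[Theorem~3.9.1]{EK86} and the Stone-Weierstrass theorem, we need compact containment and tightness of $\Phi(\CX^n)$ for each $\Phi\in\Pi$.

\step{Step 1 (Compact containment).} Fix a time horizon $t_0$, a compact $K$, $\eta>0$ and a rational $\delta>0$. By \eqref{super} and the Markov property, $s\mapsto e^{-s}S_{2\delta+2s}(\CX^n_{j\delta+s})$ is a nonnegative supermartingale for each integer $j\ge0$. Its initial mean tends to $0$ as $\beta\to0$, uniformly in $n$. For $j\ge1$ this follows from Lemma~\ref{L:super}, applied from time $(j-1)\delta$. For $j=0$ it follows from \eqref{w} and Lemma~\ref{L:compact}, since the initial states are relatively compact.

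Apply the maximal inequality over rational $s\le\delta$, for each $j\le t_0/\delta$. For small $\beta$ we find, with probability as close to one as we like and uniformly in $n$, that
\[
S_{4\delta}(\CX^n_t)\le\eta\qquad\mbox{for all rational }t\le t_0 .
\]
On this event, at most $\eta/\beta$ balls of radius $4\delta$ have $\mu_w(B)\ge\beta$, and the others carry mass at most $2\eta$ over $K$. In the same way, for large $R$ we have $J_{R+2t_0}(\CX^n_t)\le\eta$ for all rational $t\le t_0$, with probability uniformly close to one.

Do this along a sequence $K\uparrow G$, $\delta\to0$, $\eta\to0$, with failure probabilities whose sum is as small as we like. By Lemma~\ref{L:compact}, we obtain a compact set, independent of $n$, that contains $\CX^n_t$ for all rational $t\le t_0$ outside the failure events. By continuity it contains $\CX^n_t$ for all $t\le t_0$.

\step{Step 2 (Tightness of evaluations).} Let $\Phi\in\Pi$ and $s\le\delta$. By \eqref{Ln}, \eqref{cost} and Lemma~\ref{L:levy}(c), for every initial state,
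\[
|\E\Phi(\CX^n_s)-\Phi(\CX^n_0)|\le C(\delta+\omega_n(\delta)).
\]
The same bound holds for $\Phi^2\in\Pi$, and therefore for $\E(\Phi(\CX^n_s)-\Phi(\CX^n_0))^2$. Tightness follows from the Markov property, \eqref{omega}, and~\cite[Theorem~3.8.6 and Remark~3.8.7]{EK86}. \qed

\section{Proof of Convergence of IFV Genealogies}\label{S:conv}

In this section we assume \eqref{cond}, so that Proposition~\ref{P:tight} applies. The resampling term of $L_n$ lives on a lattice diagonal and does not pass to the limit directly. We first spread it out.

\subsection{Replacing the Resampling Term}
Fix $i<j$, $g\in\CT_k$ and $\phi\in C^1_b$. Put $\varphi:=\nabla_{ij}\phi$ and $\wt g_n(\ux):=g(\ux)u^\lambda_n(x_i-x_j)$.

\begin{lemma}[Replacement]\label{L:repl}
For each $t>0$,
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\sup_{\CX^n_0\in\U_{\ell_n}}\Big|\E\int_0^t\big(\lambda\Phi^{\wt g_n,\varphi}-c_n(\lambda)\,\kappa_n\Phi^{g,\varphi}_{ij}\big)(\CX^n_s)\,\dd s\Big|=0 .
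\]
\end{lemma}

\begin{proof}
Let $\lambda\ge1$, and let $\uY$ consist of $k$ independent copies of $Y^n$. Put $\delta_n:=v_n^{-1}1_{H_{ij}}$, so that $\Phi^{g\delta_n,\varphi}=\Phi_{ij}^{g,\varphi}$. Define
\[
h(\ux):=\int_0^\infty e^{-\lambda s}\,\E\big[(g\delta_n)(\ux+\uY_s)\big]\dd s .
\]
Then $A_nh=\lambda h-g\delta_n$, and
\begin{equation}\label{hdiff}
(h-\wt g_n)(\ux)=\int_0^\infty e^{-\lambda s}\,\E\big[\delta_n(\ux+\uY_s)\big(g(\ux+\uY_s)-g(\ux)\big)\big]\dd s .
\end{equation}
Let $\varsigma_\eps$ be the first time at which $|\uY|>\eps$, and put $\eta_n(\lambda):=\inf_{\eps>0}(\eps+\E e^{-\lambda\varsigma_\eps})$. By Lemma~\ref{L:levy}(a), $\lim_\lambda\limsup_n\eta_n(\lambda)=0$. We claim that, for $(a,b)\ne(i,j)$,
\begin{equation}\label{hbounds}
\|h\|+\|h\|_{ab}\le\frac C\lambda,\qquad\lambda\|h-\wt g_n\|\le C\eta_n(\lambda),\qquad\|h-\wt g_n\|_{ij}\le C\eta_n(\lambda).
\end{equation}

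For the first bound, every translate of $g\delta_n$ has norm $\|\cdot\|$ at most $C$. It also has norm $\|\cdot\|_{ab}$ at most $C$, because the two diagonal constraints leave $k-2$ free coordinates, each in a set of bounded diameter.

The other two bounds use \eqref{hdiff} and $\|g(\cdot+\uy)-g\|_{ij}\le C(|\uy|\wedge1)$. This gives
\[
\lambda\|h-\wt g_n\|\le C\lambda\int_0^\infty e^{-\lambda s}\E[|\uY_s|\wedge1]\dd s\le C\eta_n(\lambda).
\]
It also gives
\[
\|h-\wt g_n\|_{ij}\le C\,\E\int_0^\infty e^{-\lambda s}\delta_n(\uY_s)(|\uY_s|\wedge1)\,\dd s\le CU_n(\lambda)\big(\eps+\E e^{-\lambda\varsigma_\eps}\big).
\]
In the last step we split the integral at $\varsigma_\eps$, and used the strong Markov property and $u_n^\lambda\le U_n(\lambda)$. As $U_n(\lambda)\le c$, this proves \eqref{hbounds}.

For fixed $n$, both $\Phi^{g,\varphi}$ and $L_n\Phi^{g,\varphi}$ are bounded by a multiple of $\|g\|$. So the martingale problem extends to $\Phi^{h,\varphi}$. We have $\nabla_{ij}\varphi=-\varphi$ by \eqref{nabla}, $\wt g_n=U_n(\lambda)g$ on $H_{ij}$, and $1+\kappa_nU_n(\lambda)=\kappa_nc_n(\lambda)$. Hence
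\begin{align*}
\lambda\Phi^{\wt g_n,\varphi}-c_n(\lambda)\kappa_n\Phi^{g,\varphi}_{ij}
={}&L_n\Phi^{h,\varphi}-\lambda\Phi^{h-\wt g_n,\varphi}-\Phi^{h,D\varphi}\\
&+\kappa_n\Phi_{ij}^{h-\wt g_n,\nabla_{ij}\phi}-\kappa_n\sum_{(a,b)\ne(i,j)}\Phi_{ab}^{h,\nabla_{ab}\varphi}.
\end{align*}
Integrate over $[0,t]$ and take expectations. The first term on the right contributes at most $C\|h\|$, by the martingale property. The next two are bounded directly by \eqref{hbounds}. The last two are bounded by \eqref{cost}, \eqref{omega} and \eqref{hbounds}. The total is at most $C(\lambda^{-1}+\eta_n(\lambda))$.
\end{proof}

\subsection{Identification of the Limit}
\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem~\ref{T:conv}]
Let $\CX$ be the limit along a subsequence. It has continuous paths in $\U_\ell$ and starts from $\lim\CX^n_0$. By uniqueness, it suffices to show that it solves the $(Y,\kappa)$-martingale problem.

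Let $s<t$, and let $\Xi$ be a bounded continuous function of the path up to time $s$. By \eqref{cost} and \eqref{omega}, the numbers
\[
I^n_{ij}:=\E\Big[\Xi(\CX^n)\int_s^t\kappa_n\Phi_{ij}^{g,\nabla_{ij}\phi}(\CX^n_u)\dd u\Big]
\]
are bounded. We may assume that they converge to limits $I_{ij}$. By \eqref{Ln} and Lemma~\ref{L:levy}(c),
\begin{equation}\label{lim1}
\E\Big[\Xi\cdot\Big(\Phi^{g,\phi}(\CX_t)-\Phi^{g,\phi}(\CX_s)-\int_s^t\big(\Phi^{Ag,\phi}+\Phi^{g,D\phi}\big)(\CX_u)\dd u\Big)\Big]=\sum_{i<j}I_{ij}.
\end{equation}

Apply Lemma~\ref{L:repl} from time $s$, using the Markov property, and let $n\to\infty$. By Lemma~\ref{L:levy}(d) we may replace $u_n^\lambda$ by the continuous function $u^\lambda$. With $g_\lambda(\ux):=g(\ux)\lambda u^\lambda(x_i-x_j)$, we get
\[
\Big(U(\lambda)+\frac1\kappa\Big)I_{ij}=\E\Big[\Xi\int_s^t\Phi^{g_\lambda,\nabla_{ij}\phi}(\CX_u)\dd u\Big]+o(1)\qquad\mbox{as }\lambda\to\infty .
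\]
Now $U(\lambda)\to0$, and the probability measures $\lambda u^\lambda(z)\dd z$ converge weakly to $\delta_0$. So Lemma~\ref{L:lusin} gives
\begin{equation}\label{lim2}
\frac1\kappa\,I_{ij}=\E\Big[\Xi\int_s^t\Phi^{g,\nabla_{ij}\phi}_{ij}(\CX_u)\dd u\Big].
\end{equation}

For $\kappa<\infty$, \eqref{lim1} and \eqref{lim2} say that \eqref{mp} is a martingale. Let $\kappa=\infty$. If the support of $g$ meets no diagonal, then $I^n_{ij}=0$, and \eqref{lim1} is condition (a) of Definition~\ref{D:mp}. For (b), take $k=2$, $\Xi=1$, $g\ge0$ and $\phi(r)=e^{-r}$ in \eqref{lim2}. The left side vanishes and $\nabla_{12}\phi=1-e^{-r}$. Hence almost surely, for a.e.\ time and a.e.\ $x$, two independent samples from $\mu_x$ coincide.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:mp}]
Let $U(1)<\infty$. Lemma~\ref{L:approx} provides lattice models that satisfy \eqref{cond}. Applying $\pi_n$ to the marks of $\CX_0$ gives initial states in $\U_{\ell_n}$ that converge to $\CX_0$. The limit constructed above is a solution.

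For continuity in the initial state, let $\CX_0^{(m)}\to\CX_0$. Choose $n(m)$ increasing so fast that the $n(m)$-th lattice approximation of the solution started from $\CX_0^{(m)}$ is within $1/m$ of that solution, both in law and in initial state. By the convergence just proved, these lattice processes converge to the solution started from $\CX_0$.
\end{proof}

\section{Proof of the Necessity of the Conditions}\label{S:nec}

We test the genealogies with two observables. First, let $\phi^t(r):=(e^{-r/2}-e^{-t})^+$. By \eqref{dualn} and \eqref{laplace}, for every initial state,
\begin{equation}\label{obs1}
\frac{u^1_n(x-x')}{c_n(1)}-e^{-t}\le\E\, m^{\phi^t}_{\CX^n_t}(x,x')=\E_{x-x'}(e^{-T}-e^{-t})^+\le\frac{u^1_n(x-x')}{c_n(1)} .
\end{equation}

Second, for $f:G\to[0,1]$ let $\CX^n[f,R]$ be the state with two individuals $0$ and $1$ at distance $R$, and $\mu_x\{1\}=f(x)$. For fixed $R$, the states $\CX^n[f_n,R]$ converge whenever $f_n\ell_n$ converges vaguely. Start from $\CX^n[f,R]$, and let $\phi=0$ on $[0,2t]$ and $\phi(2t+R)=1$. Then $\E\, m^\phi_{\CX^n_t}(x,x')$ is the probability that the two ancestors differ, namely
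\begin{equation}\label{obs2}
d^f_t(x,x'):=\E\big[f(\xi^1_t)(1-f(\xi^2_t))+f(\xi^2_t)(1-f(\xi^1_t));\,T>t\big].
\end{equation}
Each ancestor, taken alone, is sampled at the endpoint of a free lineage. Hence $|d_t^f(x,x')-\E f(x-Y^n_t)|\le\E f(x'-Y^n_t)$. For $g,g'\ge0$ in $\CT_1$, this gives
\begin{equation}\label{obs3}
\big|\E\Phi^{g\otimes g',\phi}(\CX^n_t)-\langle g',1\rangle\langle P_tg,f\rangle\big|\le\|g'\|_\infty\langle g,1\rangle\langle f,1\rangle .
\end{equation}
We will use $g'$ with $\int g'\dd\ell=1$ and $\|g'\|_\infty$ arbitrarily small. A sequence of initial states given only along a subsequence can always be completed by lattice approximations of its limit.

\subsection{Tightness}
\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{T:tight}]\

\step{Step 1 (The bound on $c_n$).} Suppose that $c_n(1)\to\infty$ along a subsequence. By \eqref{obs1}, $\E\Phi^{g\otimes g,\phi^1}(\CX^n_1)\to0$ along it. For $0\le g\not\equiv0$ this monomial is continuous and strictly positive on $\U_\ell$. So $\CX^n_1$ has no limit point along the subsequence, contrary to tightness.

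\step{Step 2 (Small times).} Start from $\CX^n[f,1]$, where $0\not\equiv f\in\CT_1$ is supported in $B_\eps$. Take $g=f$, and take a continuous $\phi$ that is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. By tightness in path space, $t\mapsto\E\Phi^{f\otimes g',\phi}(\CX^n_t)$ is equicontinuous at $0$. By \eqref{obs3}, so is $t\mapsto\langle P_tf,f\rangle$, in the limit $n\to\infty$. Since $\langle P_tf,f\rangle\le\langle f,f\rangle\,\P(|Y^n_t|\le2\eps)$, we obtain
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{t\le\delta}\P(|Y^n_t|>2\eps)=0\qquad\mbox{for all }\eps>0 .
\end{equation}
In particular $c_n(1)\ge U_n(1)\ge\P(|Z^n_{\mathbf e}|\le1)/\ell_n(B_1)$ is bounded away from $0$. By \eqref{laplace}, $\int\P_z(T\le t)\ell_n(\dd z)\le e^t/c_n(1)$ is then bounded in $n$.

\step{Step 3 (No escape to infinity).} Let $t$ be so small that $\P(|Y^n_t|\le1)\ge1/2$ for large $n$. Suppose that $(Y^n_t)_n$ is not tight. Then along a subsequence $\P(|Y^n_t|>2R_n)\ge p>0$, with $R_n\to\infty$. Start from $\CX^n[f_n,n]$ with $f_n:=1_{\{|x|>R_n\}}$. These states converge to the state with one individual. For $x,x'$ in a fixed compact set and large $n$, \eqref{obs2} gives
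\[
d_t^{f_n}(x,x')\ge p/2-\P_{x-x'}(T\le t).
\]
If $\int g\,\dd\ell=1$, it follows that $\E\Phi^{g\otimes g',1_{\{r\ge n\}}}(\CX^n_t)\ge p/2-C\|g'\|_\infty-o(1)$. For small $\|g'\|_\infty$ this contradicts the tightness of $\CX^n_t$, by Lemma~\ref{L:compact}.

So $(Y^n_t)_n$ is tight for small $t$, and hence for all $t$. Together with \eqref{equi} and the independence of increments, this gives tightness of $(Y^n)$~\cite[Theorem~3.8.6]{EK86}.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} and of the last sentence of Theorem~\ref{T:conv}]
Assume (i). By Theorem~\ref{T:tight}, $(Y^n)$ is tight and $c_n(1)$ is bounded.

\step{Step 1 (The parameters converge).} By \eqref{obs3}, for $g\ge0$ and $0\le f\le1$ in $\CT_1$, the sequence $\langle P_tg,f\rangle$ is eventually arbitrarily close to a convergent sequence. So it converges. Thus all limit points of $(Y^n)$ are L\'evy processes with the same value of $\E\int g(x+Y_t)f(x)\dd x$. These numbers determine the law of $Y_t$, so $Y^n\Rightarrow Y$. By Lemma~\ref{L:levy}(b), $U(1)\le\liminf c_n(1)<\infty$.

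Fix $g\ge0$ in $\CT_1$ with $g(0)>0$. Then $\iint g(x)g(x')u^1_n(x-x')\dd\ell_n^2$ converges to a positive number. Integrate \eqref{obs1} against $g\otimes g$, and let $n\to\infty$ and then $t\to\infty$. We find that $1/c_n(1)$ converges, so $c_n(1)\to U(1)+1/\kappa$ for some $\kappa\in(0,\infty]$. The same argument shows that, for some $t$,
\begin{equation}\label{poscoal}
\liminf_{n\to\infty}\iint g(x)g(x')\,\P_{x-x'}(T\le t)\,\dd\ell_n^2>0 .
\end{equation}

We have recovered $Y$ and $\kappa$ from the limit laws. Together with Lemma~\ref{L:approx}, this proves the last sentence of the theorem.

\step{Step 2 (No hidden periodicity).} We claim that
\begin{equation}\label{aper}
\lim_{K\uparrow\wh G}\ \liminf_{n\to\infty}\ \inf_{\wh\Gamma_n\setminus K}\Psi_n=\infty\qquad(K\mbox{ compact}).
\end{equation}
If not, there are $\chi_n\in\wh\Gamma_n$, for $n$ in an infinite set $\mathcal N$, with $\chi_n\to\infty$ and $\Psi_n(\chi_n)\le C_0$. We may assume that $\mathcal N$ has infinite complement. By Poisson summation, $\chi_n\ell_n\to0$ vaguely.

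Consider the three functions
\[
f^0:=\tfrac12,\qquad f^1_n:=\tfrac12(1+\mathrm{Re}\,\chi_n),\qquad f^2_n:=\tfrac12(1+\mathrm{Im}\,\chi_n),
\]
where we put $f^1_n=f^2_n:=\frac12$ for $n\notin\mathcal N$. The three sequences of initial states with $R=1$ converge, and they agree for infinitely many $n$. By (i), the three sequences of processes converge, and so they have the same limit. Hence the integral of $2d_t^{f^0}-d_t^{f^1_n}-d_t^{f^2_n}$ against $g\otimes g$ tends to $0$.

On the other hand, for $n\in\mathcal N$, \eqref{obs2} and the strong Markov property at $T$ give
\begin{align*}
2\big(2d_t^{f^0}-d_t^{f^1_n}-d_t^{f^2_n}\big)(x,x')&=\E\big[\mathrm{Re}\,\chi_n(\xi^1_t-\xi^2_t);\,T>t\big]\\
&=e^{-t\Psi_n(\chi_n)}\,\mathrm{Re}\,\chi_n(x-x')-\E\big[e^{-(t-T)\Psi_n(\chi_n)};\,T\le t\big].
\end{align*}
The integral of the first term is at most $|\langle g,\chi_n\rangle|^2$, which tends to $0$. The expectation in the second term is at least $e^{-tC_0}\P_{x-x'}(T\le t)$. This contradicts \eqref{poscoal}, and proves \eqref{aper}.

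\step{Step 3 (Conclusion).} We have
\[
c_n(\lambda)-c_n(1)=\int_{\wh\Gamma_n}\frac{(1-\lambda)\,\dd\chi}{(\lambda+\Psi_n)(1+\Psi_n)} .
\]
On each compact $K$ the integrand converges uniformly. The rest of the integral is at most $|1-\lambda|\,c_n(1)/(\lambda+\inf_{\wh\Gamma_n\setminus K}\Psi_n)$ in absolute value. By \eqref{aper}, $c_n(\lambda)-c_n(1)\to U(\lambda)-U(1)$. With Step 1, this is \eqref{cond}.
\end{proof}

\section{Proof of Corollaries~\ref{C:Zd} and~\ref{C:hier}}\label{S:cor}

\begin{proof}[Proof of Corollary~\ref{C:Zd}]
Here $Y^n_t=S_{nt}/b_n$ and $\kappa_n=n\gamma^{(n)}/b_n^d$. Suppose that \eqref{cond} holds. Since $U(1)<\infty$, we have $d=1$ and $\Psi\not\equiv0$. As a nondegenerate limit of normalized sums without centering, $Y_1$ is strictly stable. So $\Psi(\chi)=C|\chi|^\alpha$, and $U(1)<\infty$ means $\alpha>1$.

Now assume that $d=1$ and that $S_n/b_n$ has such a limit, so that $Y^n\Rightarrow Y$. The symmetrized exponent $\Psi_S$ of $S$ is regularly varying at $0$ with index $\alpha$. By irreducibility it is positive on $[-\pi,\pi]\setminus\{0\}$. Fix $\alpha'\in(1,\alpha)$. Potter's bounds~\cite[Theorem~1.5.6]{BGT87} give $c'>0$ such that, for large $n$,
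\[
\Psi_n(\chi)=n\Psi_S(\chi/b_n)\ge c'|\chi|^{\alpha'}\qquad\mbox{for }1\le|\chi|\le\pi b_n .
\]
By dominated convergence, $U_n(\lambda)\to U(\lambda)$. So \eqref{cond} holds if and only if $\kappa_n\to\kappa$.

For the last statement, $b_n$ is regularly varying with index $1/\alpha<1$, so $n/b_n\to\infty$. For $\alpha>1$, the strict domain of attraction consists of the centered laws in the domain of attraction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:hier}]
Here $\kappa_n=\gamma^{(n)}(q/N)^n$. The characters that are trivial on $B_{N^{j-1}}$ but not on $B_{N^j}$ form a set of measure $(N-1)N^{-j}$. It lies in $\wh\Gamma_n$ when $j>-n$. On it $\psi_n=q^n\sum_{i\ge j+n}a_i$. This converges to $\psi=\sum_{i\ge j}q^{-i}$, and is comparable to $q^{-j}$ uniformly in $n$ and $j>-n$. So $Y^n\Rightarrow Y$, and $U(1)$ is comparable to $\sum_{j\in\Z}N^{-j}/(1+q^{-j})$. This sum is finite if and only if $q>N$. In that case $U_n\to U$ by dominated convergence, and Theorem~\ref{T:conv} applies.
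\end{proof}

\appendix

\section{Facts on L\'evy Processes}\label{A:levy}

\begin{lemma}[Consequences of $Y^n\Rightarrow Y$]\label{L:levy}
Suppose that $Y^n\Rightarrow Y$.
\begin{itemize}
\item[\rm(a)] $\psi_n\to\psi$ locally uniformly. The variables $\sup_{s\le t}|Y^n_s|$ are tight for each $t$, and they tend to $0$ in probability as $t\to0$, uniformly in $n$.
\item[\rm(b)] $\liminf_nU_n(\lambda)\ge U(\lambda)$, and $\lambda U(\lambda)\to\infty$ as $\lambda\to\infty$.
\item[\rm(c)] For $g\in\CT_k$, $A_ng\to Ag$ uniformly and $\lim_{R\to\infty}\sup_n\int_{|\ux|>R}|A_ng|\,\dd\ell_n^k=0$. Hence $\Phi^{A_ng,\phi}(\CX^n)\to\Phi^{Ag,\phi}(\CX)$ boundedly if $\phi\in C_b$ and $\U_{\ell_n}\ni\CX^n\to\CX$.
\item[\rm(d)] Under \eqref{cond}, $\int_K|u^\lambda_n-u^\lambda|\,\dd\ell_n\to0$ for each compact $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is standard. Part (b) follows from Fatou's lemma and monotone convergence, since $\wh G$ has infinite measure.

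For (c), write $A_ng$ by Fourier inversion and use dominated convergence. On $\R^d$, $|\psi_n(\chi)|\le C(1+|\chi|^2)$ uniformly in $n$ and $\wh g$ decays rapidly. On $\Omega_N^\infty$, $\wh g$ has compact support. Off the support of $g$, only the jump part of $A_n$ acts. So for large $R$ the tail integral is at most a constant times the rate of jumps larger than $R/2$. These rates are uniformly small by (a).

For (d), the functions $c_n$ are convex, so their derivatives converge too. That is, $\int_{\wh\Gamma_n}(\lambda+\Psi_n)^{-2}\dd\chi\to\int_{\wh G}(\lambda+\Psi)^{-2}\dd\chi$. With pointwise convergence, this gives $1_{\wh\Gamma_n}/(\lambda+\Psi_n)\to1/(\lambda+\Psi)$ in $L^2(\wh G)$. By Parseval's identity on $\Gamma_n$, the $L^2(\ell_n)$-distance between $u^\lambda_n$ and $z\mapsto\int_{\wh\Gamma_n}\chi(z)\dd\chi/(\lambda+\Psi)$ tends to $0$. The latter functions converge uniformly to $u^\lambda$.
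\end{proof}

\begin{lemma}[Mean volume of the sausage]\label{L:sausage}
Let $\Sigma_\eps(s):=\E\,\ell\big(\bigcup_{u\le s}B_\eps(Z_u)\big)$. It is finite, nondecreasing in $\eps$ and $s$, and concave in $s>0$, and $\Sigma_\eps(0+)\le\ell(B_{2\eps})$. If $U(1)=\infty$, then $\Sigma_\eps(s)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The successive times at which $Z$ has moved by more than $1$ form a renewal process. So the range up to time $s$ is covered by an integrable number of unit balls, and $\Sigma_\eps(s)<\infty$. The bound at $0+$ follows from right-continuity and dominated convergence.

The increment $\Sigma_\eps(s+h)-\Sigma_\eps(s)$ is the mean volume covered during $(s,s+h]$ but not during $[0,s]$. By stationarity of increments it is nonincreasing in $s$. With monotonicity, this gives concavity.

Finally, let $\sigma_\delta=\rho_\delta*\rho_\delta$ be as in Section~\ref{S:dual}, and put $f(z):=\E\sigma_\delta(z-Z_{\mathbf e})$. This is a continuous probability density. By the strong Markov property,
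\[
f(z)\ge e^{-s}\,\P\big(|z-Z_u|\le\eps\mbox{ for some }u\le s\big)\inf_{B_\eps}f .
\]
Integrating in $z$ gives $\limsup_{\eps\to0}\Sigma_\eps(s)\le e^s/f(0)$. By Fatou's lemma, $f(0)=\int\wh\rho_\delta^{\,2}\,\dd\chi/(1+\Psi)$ tends to $\infty$ as $\delta\to0$ when $U(1)=\infty$.
\end{proof}

\begin{lemma}[Every pair occurs]\label{L:approx}
If $U(1)<\infty$ and $\kappa\in(0,\infty]$, there are lattice models that satisfy \eqref{cond}.
\end{lemma}

\begin{proof}
It suffices to find $Y^n\Rightarrow Y$ with $U_n\to U$, and then to choose $\gamma_n$ with $\gamma_nv_n\to\kappa$. On $\Omega_N^\infty$, take $Y^n:=\pi_nY$. Then $\psi_n=\psi$ on $\wh\Gamma_n$, and these sets exhaust $\wh G$.

On $\R$, first choose any lattice walks that converge to $Y$, by approximating $Y$ by compound Poisson processes and rounding the jumps. Add an independent symmetric nearest neighbour walk with variance $\delta$ per unit time. Then $\Psi_n(\chi)\ge4\delta\chi^2/\pi^2$ on $\wh\Gamma_n$. So $U_n(\lambda)\to\int\dd\chi/(\lambda+\Psi+\delta\chi^2)$, and this limit increases to $U(\lambda)$ as $\delta\downarrow0$. Let $\delta=\delta_n$ tend to $0$ slowly enough to handle all rational $\lambda$. The remaining $\lambda$ follow by monotonicity.
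\end{proof}

\section{Facts on Marked Metric Measure Spaces}\label{A:mmm}

The following criterion is~\cite[Theorem~A.1]{GSW16}; for its necessity see~\cite{GPW09,DGP11}.

\begin{lemma}[Relative compactness]\label{L:compact}
A subset of $\U_\ell\cup\bigcup_n\U_{\ell_n}$ is relatively compact if and only if, for each compact $K\subset G$ and each $\eta>0$, there are $R,M<\infty$ with the following property. For each of its elements, the measure $\mu_K:=\mu(\cdot\times K)$ satisfies $\mu_K^{\otimes2}(r>R)\le\eta$, and some $M$ balls of radius $\eta$ cover all but $\mu_K$-mass $\eta$.
\end{lemma}

\begin{lemma}[Continuity in measure]\label{L:lusin}
Let $\CX\in\U_\ell$, and let $W_\CX$ be as in Section~\ref{S:dual}. For compact $K$, $\int_KW_\CX(y,y+z)\dd y\to0$ as $z\to0$. Consequently, let $g\in C_c$ and $\phi\in C^1_b$, and let the probability densities $\sigma$ converge weakly to $\delta_0$. Then $\Phi^{g\sigma(x_i-x_j),\phi}\to\Phi^{g,\phi}_{ij}$ pointwise and boundedly on $\U_\ell$.
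\end{lemma}

\begin{proof}
The map $y\mapsto\mu_y$ is measurable into a bounded separable metric space. By Lusin's theorem, it is uniformly continuous on a compact set that fills all but an arbitrarily small part of $K+B_1$. This proves the first claim. For the second, substitute $x_j=x_i-z$, and use that $m^\phi_\CX$ changes by at most $CW_\CX(x_i,x_i-z)$ when $x_j$ is moved to $x_i$.
\end{proof}

The lemma also settles measurability. It exhibits $\Phi^{g,\phi}_{ij}$ as a pointwise limit of continuous functions, so the separated states form a Borel set. The integrals of $W_\CX$ in Section~\ref{S:dual} become continuous in $\CX$ when $\mu_y$ is replaced by $\int\rho_\delta(y-y')\mu_{y'}\dd y'$, and by the lemma they are recovered as $\delta\to0$.

\end{document}
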